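# Lattices in which all monotone operations are definable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sauer asked whether there is an infinite partial order all of whose monotone self-maps are first-order definable. Goldstern and Shelah obtained one by forcing, and asked whether one exists in ZFC, or at least under CH. We construct one in ZF. It is a complete distributive lattice of the least possible size, $2^{\aleph_0}$. In ZFC we construct an infinite complete distributive lattice in which the monotone operations of all finite arities are definable. Under CH there is a distributive lattice of size $\aleph_1$ with this stronger property. Under $\mathsf{V=L}$ we determine the regular cardinals that carry a solution to Sauer's problem.

## 1. Introduction

*Definable* means first-order definable with parameters in $(P,\le)$. A family of relations is *uniformly definable* if one formula defines all its members as the parameters vary. Powers $P^n$ carry the product order. We say that an infinite poset $P$ has

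- property $\mathrm D_1$ if every monotone map $P\to P$ is definable;
- property $\mathrm D_\omega$ if, for every finite $n\ge1$, every monotone map $P^n\to P$ is definable.

### Previous results

Sauer's question grew out of work of Kaiser and Sauer [KS] on lattices whose monotone maps are polynomials. Goldstern and Shelah [GS1] proved that a $\mathrm D_1$ poset of size $\aleph_1$ exists after adding $\aleph_1$ Cohen reals to a model of CH, and indicated that $\diamondsuit$ also suffices. They noted that any example has size at least $2^{\aleph_0}$. They left open whether an example exists in ZFC, or even under CH. To my knowledge, this is the best previous result on the question.

The later work concerns polynomials. In ZFC there is no infinite lattice in which all monotone operations of all finite arities are polynomials [GS2, GS3]. Such a lattice can exist if choice fails badly [GS3]. See [G] for a survey.

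### New results

We work in ZFC unless stated otherwise.

**Theorem 1.** Let $\mu$ be an infinite cardinal with $2^{<\mu}=\mu$. There is a complete distributive lattice of size $2^\mu$ with property $\mathrm D_1$. In particular, there is one of size $2^{\aleph_0}$, and this case is provable in ZF.

**Theorem 2.** For every singular strong limit cardinal $\mu$, for example $\mu=\beth_\omega$, there is a complete, completely distributive lattice of size $2^\mu$ with property $\mathrm D_\omega$.

**Theorem 3.** Suppose that $\kappa=\kappa^{<\kappa}$ is uncountable and not a strong limit. There is a distributive lattice of size $\kappa$ with property $\mathrm D_\omega$. In particular, CH and Martin's Axiom each give one of size $2^{\aleph_0}$.

In all three theorems the definitions are uniform: one formula serves for each arity.

**Theorem 4.** Assume $\mathsf{V=L}$, and let $\kappa$ be an infinite regular cardinal. There is a $\mathrm D_1$ poset of size $\kappa$ if and only if $\kappa$ is uncountable and not weakly compact.

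Theorem 1 answers the question of [GS1]. Theorem 2 shows that the nonexistence theorem of [GS3] becomes false when "polynomial" is replaced by "definable". By Theorem 3 and the lower bound above, the following are equivalent:

- CH;
- there is a $\mathrm D_1$ poset of size $\aleph_1$;
- there is a $\mathrm D_\omega$ distributive lattice of size $\aleph_1$.

We follow the broad plan of [GS1]: describe each monotone map by a small amount of data, and make that data definable. In [GS1], all binary relations of size $<|P|$ are made definable, which forces $|P|^{<|P|}=|P|$. Theorems 1 and 2 avoid this restriction by coding only relations on the completely join-irreducible elements.

## 2. Preliminaries

We write ${\uparrow}Y$ and ${\downarrow}Y$ for the upset and downset generated by $Y$. A poset is *$\kappa$-good* if for every sequence $(x_\alpha)_{\alpha<\kappa}$ in it there are $\alpha<\beta$ with $x_\alpha\le x_\beta$.

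**Lemma 2.1.** Let $\kappa$ be regular.

(a) Subsets and monotone images of $\kappa$-good posets are $\kappa$-good. So is any poset that is a union of fewer than $\kappa$ many $\kappa$-good subsets.

(b) Every upset of a $\kappa$-good poset is generated by fewer than $\kappa$ elements.

*Proof.* Part (a) follows from the definition and the pigeonhole principle. If (b) failed for $U$, we could choose $x_\beta\in U\setminus{\uparrow}\{x_\alpha:\alpha<\beta\}$ recursively for all $\beta<\kappa$. ∎

The next lemma is the standard counting argument; compare [GS2, G].

**Lemma 2.2.** If $P$ has $\mathrm D_1$, then $|P|\ge 2^{\aleph_0}$ and $|P|$ is not weakly compact.

*Proof.* There are at most $|P|$ definable maps. By Ramsey's theorem and the partition property of weakly compact cardinals, it suffices to prove the following. If $\lambda$ is an infinite cardinal and $P$ contains an antichain of size $\lambda$, or a chain of type $\lambda$ or its reverse, then $P$ has at least $2^\lambda$ monotone self-maps.

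This is clear if $P$ itself is an antichain. Otherwise fix $a<b$ in $P$. An antichain of size $\lambda$ gives $2^\lambda$ upsets, hence $2^\lambda$ monotone maps into $\{a,b\}$.

Given a strictly increasing chain $(c_\alpha)_{\alpha<\lambda}$, let $c_\lambda$ be an upper bound if one exists. Put $\rho(x)=\sup\{\alpha<\lambda:c_\alpha\le x\}$. This equals $\lambda$ only if $x$ is an upper bound. For each strictly increasing $h:\lambda\to\lambda$, extended by $h(\lambda)=\lambda$, the map $x\mapsto c_{h(\rho(x))}$ is monotone. These $2^\lambda$ maps are distinct. Decreasing chains are dual. ∎

### A coding poset

Assume $2^{<\mu}=\mu$. Let $H=H(\mu)$ be the collection of sets whose transitive closure has size $<\mu$. Then $|H|=\mu$; fix a bijection $e:\mu\to H$.

The set $H$ is transitive and contains all its finite subsets. Ordered tuples, ordinals, functions and restrictions have their usual definitions in $(H,\in)$. If $\mu$ is regular, every subset of $H$ of size $<\mu$ belongs to $H$.

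Let $A$ and $B$ be any two posets of size $\mu$. Using bijections, we take both underlying sets to be $H$. The two orders need not be related to $\in$. Let $R_0,R_1,R_2\subseteq H^2$ be equality, membership and the graph of $e$, respectively.

Let $A_\bot$ and $B_\bot$ be obtained by adding a new least element $\bot$. Let $J=\{\mathsf a,\mathsf b,0,1,2\}$ be a set of five labels. Define $G=G(A,B)$ to be the subposet of $A_\bot\times B_\bot\times\mathcal P(J)$ consisting of the following *parts*:

- the five single points $m_j=(\bot,\bot,\{j\})$, for $j\in J$;
- the copy $\{(u,\bot,\{\mathsf a\}):u\in H\}$ of $A$;
- the copy $\{(\bot,v,\{\mathsf b\}):v\in H\}$ of $B$;
- the sets $G_i=\{(u,v,\{\mathsf a,\mathsf b,i\}):(u,v)\in R_i\}$, for $i<3$.

We identify $u\in H$ with $(u,\bot,\{\mathsf a\})$, so that $H\subseteq G$.

**Lemma 2.3.** The parts of $G$, the structure $(H,\in,e)$, and an injection $\iota:G\to H$ are definable in $G$. So are the three coordinate maps, if we represent $\bot$ by $m_{\mathsf a}$ in the first coordinate and by $m_{\mathsf b}$ in the second, and represent the third by five unary predicates.

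*Proof.* We have $G_i=\{x:x>m_i\}$. The copy of $A$ is $\{x:x>m_{\mathsf a}\}\setminus\bigcup_iG_i$, and similarly for $B$.

The first two coordinates of $x\in G_i$ are the largest elements below $x$ in the copies of $A$ and $B$. The coordinates on the other parts are immediate. Thus $G_0$ defines the natural bijection between the two copies, and then $G_1$ and $G_2$ define $\in$ and $e$ on $H$.

Let $\iota$ send $(u,v,\{\mathsf a,\mathsf b,i\})$ to $\langle i,\langle u,v\rangle\rangle$. Let it send the two copies of $u$ to $\langle3,u\rangle$ and $\langle4,u\rangle$, and the five points $m_j$ to $\langle5,0\rangle,\dots,\langle5,4\rangle$. ∎

### Lattices of downsets

**Lemma 2.4.** Let $X$ be a poset that is the disjoint union of the subposet $G$ and a downset $C$. Let $L$ be a family of downsets of $X$, ordered by inclusion. Assume that $L$ contains $C$, and contains ${\downarrow}x$ and ${\downarrow}x\setminus\{x\}$ for every $x\in X$. Identify $x$ with ${\downarrow}x$.

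(a) The sets $X,C,G$ and the membership relation between $X$ and $L$ are definable in $L$. Hence so is everything in Lemma 2.3.

(b) Fix $n\ge1$, and suppose that:

1. some injection $C\to H$ is definable in $L$;
2. the subsets of $H$ are uniformly definable in $L$;
3. every upset of $L^n$ is generated by at most $\mu$ elements.

Then $|L|=2^\mu$, and the monotone maps $L^n\to L$ are uniformly definable.

*Proof.* (a) The downset ${\downarrow}x$ has a largest proper subset in $L$, namely ${\downarrow}x\setminus\{x\}$. A nonprincipal downset has none, because it is the union of the principal downsets properly contained in it. This defines $X$. The statement $x\in d$ is expressed by $x\le d$. The parameter $C\in L$ then defines the subsets $C$ and $G$ of $X$.

(b) Condition 1 and Lemma 2.3 give a definable injection $X\to H$. So $|X|=\mu$ and $|L|\le2^\mu$, while condition 2 forces $|L|\ge2^\mu$. Coding tuples in $H$ and using condition 2, we see that the subsets of $X^k$ are uniformly definable for each $k$.

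Let $f:L^n\to L$ be monotone. For $x\in X$, the set $\{\bar d:x\in f(\bar d)\}$ is an upset. Choose a generating family $(\bar g^{x,y})_{y\in Z_x}$ for it, with $Z_x\subseteq X$. Put
$$Z=\{(x,y):y\in Z_x\},\qquad W_k=\{(x,y,z):y\in Z_x,\ z\in g_k^{x,y}\}\quad(1\le k\le n).$$
Then $f(d_1,\dots,d_n)=d'$ if and only if
$$\forall x\in X\ \Big[x\in d'\leftrightarrow\exists y\Big(Z(x,y)\wedge\bigwedge_{k=1}^n\forall z\,\big(W_k(x,y,z)\to z\in d_k\big)\Big)\Big].$$
Substituting the uniform definitions of $Z,W_1,\dots,W_n$ gives the required formula. ∎

## 3. Proof of Theorem 1

**Construction.** Let $A$ and $B$ be antichains of size $\mu$, and let $G=G(A,B)$. Every principal downset of $G$ is finite.

Let $T={}^{<\mu}2$, a definable subset of $(H,\in)$. Order the binary sequences of length at most $\mu$ linearly as follows: pad each sequence to length $\mu$ with the value $\frac12$, and compare lexicographically. Call this order $\lhd$. For $z\in{}^\mu2$ and $\xi<\mu$,
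$$z{\restriction}\xi\lhd z\iff z(\xi)=1.\tag{1}$$

Let $C=\{c_s:s\in T\}$ be a copy of the chain $(T,\lhd)$, disjoint from $G$. Order $X=C\cup G$ by keeping the orders of $C$ and $G$ and adding
$$c_s<g\iff\text{there is }t\in T\text{ with }s\unlhd t\text{ and }t\le_G g.$$
This is a partial order in which $C$ is a downset. Put
$$L=\{d:d\text{ is a downset of }X\text{ and }d\cap G\text{ is finite}\}\cup\{X\}.$$
The family $L$ is closed under finite unions and arbitrary intersections, so it is a complete distributive lattice. It satisfies the standing assumptions of Lemma 2.4. We check the three conditions with $n=1$.

**Condition 1.** For $s\in T\subseteq G$, the largest element of $C$ below $s$ is $c_s$. So the injection $c_s\mapsto s$ is definable.

**Condition 2.** For $z\in{}^\mu2$, let $d_z=\{c_s:s\lhd z\}\in L$. By (1) and induction on length, a sequence $s\in T$ is an initial segment of $z$ if and only if
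$$\forall\xi\in\operatorname{dom}s\quad\big(s(\xi)=1\leftrightarrow c_{s\restriction\xi}\in d_z\big).$$
Hence $\{e(\xi):z(\xi)=1\}$ is definable from $d_z$ by a formula independent of $z$. Every subset of $H$ has this form.

**Condition 3.** For finite $F\subseteq G$, the set $L_F=\{d\in L:d\cap G=F\}$ is a chain. Let $M$ consist of those members of $L$ that have the form $F\cup{\downarrow}c$, with $F\subseteq G$ finite and $c\in C$.

We claim that a nonempty upset $U\subseteq L$ is generated by the following elements, of which there are at most $\mu$:

- the top element $X$;
- the members of $U\cap M$;
- the least element of $U\cap L_F$, for each $F$ for which it exists.

Indeed, suppose that $d\in U\cap L_F$ is not least. Take $d'\subsetneq d$ in $U\cap L_F$, and take $c\in d\setminus d'$. Then $c\in C$ and $d'\cap C\subseteq{\downarrow}c$. So $d'\cup{\downarrow}c=F\cup{\downarrow}c$ belongs to $U\cap M$ and is contained in $d$.

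Lemma 2.4 now gives the theorem.

For $\mu=\omega$ no choice is needed. Take $e$ to be Ackermann's enumeration of the hereditarily finite sets. The generators above are determined by $U$ and are indexed by a subset of a fixed, explicitly countable set. So the generating families in Lemma 2.4 are given explicitly. Finally, $|L|=2^{\aleph_0}$ follows from the injection $z\mapsto d_z$ and the Cantor–Bernstein theorem. ∎

## 4. Proof of Theorem 2

Let $\mu$ be a singular strong limit, so that $2^{<\mu}=\mu$, and let $\nu=\operatorname{cf}\mu$. We replace the dense chain of Section 3 by $\nu$ well-ordered chains. This keeps the upsets of every finite power under control.

**Construction.** Let both $A$ and $B$ be $H$, well-ordered in type $\mu$ by $e$. Let $G=G(A,B)$. Let $C=\{c_{i,\alpha}:i<\nu,\ \alpha<\mu\}$ be disjoint from $G$. Order $X=C\cup G$ by keeping the order of $G$ and declaring
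$$c_{i,\alpha}\le c_{j,\beta}\iff i=j\text{ and }\alpha\le\beta,\qquad\qquad c_{i,\alpha}<g\iff e(\alpha)\le_G g.$$
This is a partial order in which $C$ is a downset.

Let $L$ be the lattice of all downsets of $X$. It is closed under arbitrary unions and intersections, so it is complete and completely distributive. We check the conditions of Lemma 2.4 for every $n$.

**Condition 1.** The map $p(c_{i,\alpha})=e(\alpha)$ is definable, since $p(x)$ is the least element of $H\subseteq G$ above $x$. For $h:\nu\to\mu$, put
$$d_h=\{c_{i,\alpha}:\alpha\le h(i)\}\in L.$$
Its maximal elements are the points $c_{i,h(i)}$.

When $h(i)=i$ for all $i$, the only maximal element of $d_h$ comparable with $c_{i,\alpha}$ is $c_{i,i}$, and $p(c_{i,i})=e(i)$. Hence the injection $c_{i,\alpha}\mapsto\langle e(i),e(\alpha)\rangle$ is definable.

**Condition 2.** Fix infinite cardinals $\mu_i<\mu$, for $i<\nu$, with supremum $\mu$. Given $Y\subseteq H$, let $Y_i=Y\cap H(\mu_i^+)$. Then $Y=\bigcup_iY_i$. Since $H(\mu_i^+)$ is transitive and has size $2^{\mu_i}<\mu$, each $Y_i$ belongs to $H$.

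Define $h$ by $e(h(i))=Y_i$. Then
$$u\in Y\iff u\in p(x)\text{ for some maximal element }x\text{ of }d_h.$$
This defines $Y$ uniformly from $d_h$.

**Condition 3.** Every infinite sequence of ordinals has an infinite weakly increasing subsequence. Hence every finite power of the chain $\mu$ is $\omega$-good.

Let $S$ be a subposet of $\mu\times\mu$, and let $\mathcal O(S)$ be its lattice of downsets. By Lemma 2.1(b), every upset of $S$ is finitely generated. So $\mathcal O(S)$ is the union of the images of the monotone maps
$$S^k\to\mathcal O(S),\qquad(s_1,\dots,s_k)\mapsto S\setminus{\uparrow}\{s_1,\dots,s_k\}\qquad(k<\omega).$$
By Lemma 2.1(a), $\mathcal O(S)$ is $\omega_1$-good.

The poset $X$ is the union of $\nu$ subposets that embed in $\mu\times\mu$, namely the chains forming $C$ and the parts of $G$. Intersecting downsets with these subposets embeds $L^n$ in a product of $\nu$ many $\omega_1$-good posets.

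Such a product is $(2^\nu)^+$-good, by the following standard argument. Suppose that a sequence of length $(2^\nu)^+$ satisfies $x_\alpha\not\le x_\beta$ whenever $\alpha<\beta$. Colour each pair by a coordinate where the inequality fails. The Erdős–Rado theorem $(2^\nu)^+\to(\nu^+)^2_\nu$ [EHMR] gives a homogeneous set of type $\nu^+\ge\omega_1$. This contradicts the $\omega_1$-goodness of the corresponding factor.

Thus every upset of $L^n$ is generated by at most $2^\nu<\mu$ elements, and Lemma 2.4 applies. ∎

## 5. Proof of Theorem 3

The cardinal $\kappa$ is regular, because $\kappa^{<\kappa}=\kappa$. Let $\lambda<\kappa$ be least with $2^\lambda\ge\kappa$, and put $\theta=2^{<\lambda}$. Then $\theta<\kappa$ and $2^\lambda=2^\theta=\kappa$.

In the lexicographic order on ${}^\lambda2$, let $Q$ be the set of eventually constant sequences, and let $K$ be its complement. Then $|Q|=\theta$ and $|K|=\kappa$. Strictly between any two points of $K$ there is a point of $Q$.

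The next lemma is a known consequence of the construction of entangled orders by Todorčević [T] and Bonnet–Shelah [BS]. We include the diagonal argument.

**Lemma 5.1.** There is $E\subseteq K$ of size $\kappa$ such that every finite power of $E$ is $\kappa$-good.

*Proof.* Give $K$ the topology generated by the open rays with endpoints in $Q$. Each $K^n$ has a base of size at most $\theta$. We can therefore list the closed subsets of all the spaces $K^n$, $n\ge1$, as $(F_\xi)_{\xi<\kappa}$. For $F\subseteq K^n$ and $\bar x\in K^{n-1}$, write $F[\bar x]=\{y:(\bar x,y)\in F\}$.

Recursively choose distinct points $t_\alpha\in K$, for $\alpha<\kappa$, so that
$$F_\xi[\bar x]\ne\{t_\alpha\}\quad\text{whenever }\xi\le\alpha\text{ and }\bar x\text{ is a tuple from }\{t_\beta:\beta<\alpha\}.\tag{2}$$
Each step excludes fewer than $\kappa$ points. Let $E=\{t_\alpha:\alpha<\kappa\}$. Write $\ll$ for strict inequality in every coordinate.

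*Claim.* Let $\mathcal F$ consist of $\kappa$ pairwise disjoint $n$-tuples from $E$, each listed with strictly increasing indices. Then there is $\bar q\in Q^n$ such that each of the sets $\{\bar x:\bar x\ll\bar q\}$ and $\{\bar x:\bar q\ll\bar x\}$ contains $\kappa$ members of $\mathcal F$.

We use induction on $n$. Let $F$ be the closed set of points all of whose neighbourhoods contain $\kappa$ members of $\mathcal F$. It suffices to find $\bar q$ such that $F$ meets both of these open sets.

Since $\theta<\kappa$ and $\kappa$ is regular, all but fewer than $\kappa$ members of $\mathcal F$ lie in $F$. Write $F=F_\xi$. By disjointness, all but fewer than $\kappa$ members have last index at least $\xi$. If $(\bar x,y)\in\mathcal F$ has both properties, then $F[\bar x]$ has at least two points, by (2). So $F[\bar x]$ has points on both sides of some $q\in Q$.

Fix one $q$ that works for $\kappa$ members. If $n=1$, we are done. Otherwise apply the induction hypothesis to the initial parts $\bar x$ of these members. We obtain $\bar q'$ and two such initial parts with $\bar x^0\ll\bar q'\ll\bar x^1$. Choose $y^0\in F[\bar x^0]$ below $q$ and $y^1\in F[\bar x^1]$ above $q$. The points $(\bar x^0,y^0)$ and $(\bar x^1,y^1)$ show that $\bar q=(\bar q',q)$ works. This proves the claim.

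Now take any $\kappa$-sequence in $E^m$. Thin it out so that each coordinate is constant or injective, and so that the indices of any two coordinates compare in the same way in all terms. Delete the constant and the repeated coordinates, and sort the rest by index. If no coordinates remain, the sequence was constant.

Otherwise each point of $E$ occurs in only finitely many of the shortened tuples. So we can thin out again to make them pairwise disjoint. The claim gives $\alpha<\beta$ with $\bar x_\alpha\ll\bar q\ll\bar x_\beta$. The corresponding original tuples are in weakly increasing order. ∎

**Construction.** Let $G=G(A,B)$ with $\mu=\kappa$ and $A\cong B\cong E$. Each part of $G$ embeds in $E^2$. By Lemmas 2.1 and 5.1, every finite power of $G$ is $\kappa$-good.

We take for $L$ the free distributive lattice over $G$, realized as follows. Let $\Omega$ be the set of upsets of $G$, and put $\hat g=\{V\in\Omega:g\in V\}$. The map $g\mapsto\hat g$ is an order embedding. Let $L$ be the sublattice of $\mathcal P(\Omega)$ generated by its image. Then $L$ is distributive and has size $\kappa$.

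**Step 1: every $L^n$ is $\kappa$-good.** Each $n$-tuple of lattice terms in $m$ variables gives a monotone map $G^m\to L^n$. The images of these countably many maps cover $L^n$. Apply Lemma 2.1(a).

**Step 2: the generators form a definable set.** Every $x\in L$ is closed upwards in $(\Omega,\subseteq)$. Therefore
$$\hat g\subseteq x\iff{\uparrow}g\in x,\qquad\qquad x\subseteq\hat g\iff G\setminus{\downarrow}g\notin x.$$
It follows that $\hat g$ is neither the join of two strictly smaller elements nor the meet of two strictly larger ones. Conversely, an element with these two properties is a generator, as one sees by taking a shortest term that represents it.

We now identify $g$ with $\hat g$. By Lemma 2.3, $(H,\in)$ and $\iota:G\to H$ are definable in $L$.

**Step 3: for each $k$, the subsets of $L^k$ of size $<\kappa$ are uniformly definable.** For $w\in H$, put
$$\pi(w)=\bigvee_{v\in w}\ \bigwedge\{g\in G:\iota(g)\in v\},$$
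whenever these infima and this supremum exist in $L$. This is a definable partial map from $H$ to $L$. It is onto, by disjunctive normal form.

A relation of size $<\kappa$ on $L$ is therefore the coordinatewise image under $\pi$ of a set of fewer than $\kappa$ tuples from $H$. That set belongs to $H=H(\kappa)$ and serves as the parameter.

**Step 4: at most $\theta$ upsets separate the points of $L$.** View the first two coordinates of $G$ as lying in $E_\bot$, with $\bot$ below all of $Q$. For $q\in Q$ and $j\in J$, consider the upsets
$$\{(a,b,S)\in G:a>q\},\qquad\{(a,b,S)\in G:b>q\},\qquad\{(a,b,S)\in G:j\in S\}.$$
If $g\not\le g'$, one of them, say $V_{g,g'}$, contains $g$ but not $g'$. Let $\mathcal V$ be their closure under finite unions and intersections, including $\emptyset$ and $G$. Then $|\mathcal V|\le\theta$.

For $V\in\Omega$ and finite $F\subseteq G$, the set
$$\bigcup_{g\in F\cap V}\ \bigcap_{g'\in F\setminus V}V_{g,g'}$$
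belongs to $\mathcal V$ and agrees with $V$ on $F$. For a given $x\in L$, whether $V\in x$ depends only on the intersection of $V$ with a fixed finite set. Hence the upsets $\{x\in L:V\in x\}$, for $V\in\mathcal V$, separate the points of $L$. Index them as $(U_i)_{i\in I}$, where $I\subseteq L$ and $|I|\le\theta$.

**Step 5: defining a monotone map.** Let $f:L^n\to L$ be monotone. By Step 1, each $f^{-1}[U_i]$ is generated by a set $Y_i$ of size $<\kappa$. The relation $\{(i,\bar y):i\in I,\ \bar y\in Y_i\}$ has size $<\kappa$, so it is definable by Step 3. Hence the relation "$i\in I$ and $f(\bar x)\in U_i$" is definable.

The same argument for the identity map shows that "$i\in I$ and $y\in U_i$" is definable. By Step 4, $f(\bar x)$ is the unique $y$ such that
$$\forall i\in I\quad\big(y\in U_i\leftrightarrow f(\bar x)\in U_i\big).$$
Only the parameters in this definition depend on $f$. ∎

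## 6. Proof of Theorem 4

Necessity is Lemma 2.2. Since $\mathsf{V=L}$ implies GCH, Theorem 3 covers all successor cardinals. It remains to treat inaccessible cardinals that are not weakly compact.

Here a *tree* is a set of sequences closed under initial segments. Write $T^t$ for the *cone* of nodes that extend $t$, including $t$. We use the following terminology.

- A *$\kappa$-Souslin tree* has height $\kappa$ and no chain or antichain of size $\kappa$.
- It is *normal* if every node has extensions on all higher levels.
- It is *splitting* if every node has at least two immediate successors.
- It is *free* if, for any finitely many distinct nodes $t_1,\dots,t_k$ on one level, the *derived tree* is again $\kappa$-Souslin. The derived tree consists of the tuples in $T^{t_1}\times\dots\times T^{t_k}$ whose entries have equal height, ordered by coordinatewise extension.

**Fact (Brodsky–Rinot).** If $\mathsf{V=L}$ and $\kappa$ is regular, uncountable and not weakly compact, then there is a normal, splitting, free $\kappa$-Souslin tree.

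Their proxy principle holds at such $\kappa$ by [BR1, §1.2], and it yields this tree by [BR2, §6]. Theorem 4 thus follows from the next proposition, which is a theorem of ZFC.

**Proposition 6.1.** If $\kappa$ is inaccessible and there is a normal, splitting, free $\kappa$-Souslin tree $T$, then there is a $\mathrm D_1$ poset of size $\kappa$.

For each node $t$, linearly order the set consisting of $t$ and its immediate successors so that $t$ is neither first nor last. Fix an immediate successor $t^-$ before $t$ and one $t^+$ after $t$.

These orders induce a lexicographic linear order $<$ on $T$. To compare two nodes, take their longest common initial segment $t$. Represent each node by the immediate successor of $t$ that it extends, or by $t$ if it equals $t$, and compare the representatives. Cones are convex in this order, and $T^{t^-}<t<T^{t^+}$. Moreover:

$(*)$ If $s<s'$, some cone whose root extends $s$ or $s'$ lies strictly between $s$ and $s'$.

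Indeed, take the cone of $s^+$ if $s'$ does not extend $s$, and the cone of $(s')^-$ otherwise.

**Lemma 6.2.** Let $t_1,\dots,t_k$ be distinct nodes on one level. For $\xi<\kappa$, let $\bar x_\xi\in T^{t_1}\times\dots\times T^{t_k}$ have all its entries of height at least $\xi$.

(a) There is $\bar w$ extending $\bar t$ such that every tuple extending $\bar w$ is extended by $\bar x_\xi{\restriction}\xi$ for unboundedly many $\xi$.

(b) For every $I\subseteq\{1,\dots,k\}$ there are $\xi<\eta$ such that $x_{\xi,i}<x_{\eta,i}$ for $i\in I$ and $x_{\xi,i}>x_{\eta,i}$ for $i\notin I$.

*Proof.* (a) Call a node of the derived tree *bad* if it is extended by $\bar x_\xi{\restriction}\xi$ for only boundedly many $\xi$. Suppose that every node has a bad extension. Then the derived tree has a maximal antichain consisting of bad nodes. It has size $<\kappa$, so $\bar x_\xi{\restriction}\xi$ extends one of its members for all large $\xi$. This contradicts the regularity of $\kappa$.

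So some $\bar w$ has no bad extension. By normality, the conclusion also holds for tuples whose entries have different heights.

(b) By (a), choose $\xi$ so that $x_{\xi,i}$ extends $w_i^-$ for $i\in I$ and $w_i^+$ for $i\notin I$. Then choose $\eta>\xi$ with the opposite signs. ∎

Let $A$ and $B$ be the cones of two distinct nodes on level 1, each ordered by $<$. Both have size $\kappa$.

**Lemma 6.3.**

(a) $A\times B$ is $\kappa$-good.

(b) If $R\subseteq A\times B$ and $f:R\to A_\bot$ is monotone, then $\{f(a,b):(a,b)\in R,\ f(a,b)\ne a\}$ has size $<\kappa$. The symmetric statement holds for maps into $B_\bot$.

*Proof.* Levels of $T$ have size $<\kappa$. So any $\kappa$-sequence of tuples from $T$ can be thinned out until each coordinate either is constant or has height at least $\xi$ in the $\xi$th term. Further thinning preserves this property. We always apply Lemma 6.2 to the nonconstant coordinates only. Part (a) now follows from Lemma 6.2(b).

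Suppose that (b) fails. Take a sequence $(a_\xi,b_\xi,c_\xi)$, thinned as above, in which the values $c_\xi=f(a_\xi,b_\xi)$ are distinct elements of $A$ and $c_\xi\ne a_\xi$.

*Case 1: $a_\xi$ is constant, or there is $\delta<\kappa$ such that $a_\xi{\restriction}\delta\ne c_\xi{\restriction}\delta$ for unboundedly many $\xi$.* After thinning, the nonconstant coordinates extend fixed, distinct nodes on one level. Lemma 6.2(b) gives $\xi,\eta$ with $(a_\xi,b_\xi)\le(a_\eta,b_\eta)$ and $c_\xi>c_\eta$. This contradicts monotonicity.

*Case 2: otherwise.* After thinning, $a_\xi{\restriction}\xi=c_\xi{\restriction}\xi$ for all $\xi$. Apply Lemma 6.2(a) to $(a_\xi,b_\xi)$ to obtain $(w_1,w_2)$. If $b_\xi$ is constant, omit $w_2$ and all requirements below on the second coordinate.

Fix $\xi$ such that $(a_\xi{\restriction}\xi,b_\xi{\restriction}\xi)$ extends $(w_1,w_2)$. Both $a_\xi$ and $c_\xi$ extend $w_1$. By $(*)$, there is $y$ extending $w_1$ whose cone lies strictly between them.

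If $a_\xi<c_\xi$, choose $\eta$ such that $a_\eta{\restriction}\eta$ extends $y$ and $b_\eta$ extends $b_\xi^+$. Then both $a_\eta$ and $c_\eta$ lie in $T^y$. So $(a_\xi,b_\xi)\le(a_\eta,b_\eta)$ but $c_\eta<c_\xi$, a contradiction.

If $c_\xi<a_\xi$, use $b_\xi^-$ instead. Then $(a_\eta,b_\eta)\le(a_\xi,b_\xi)$ but $c_\xi<c_\eta$, again a contradiction. ∎

*Proof of Proposition 6.1.* Let $G=G(A,B)$, with $\mu=\kappa$. Each part of $G$ embeds in $A\times B$: drop the third coordinate and replace each $\bot$ by a fixed element. So $G$ is $\kappa$-good, by Lemmas 6.3(a) and 2.1(a).

Every relation of size $<\kappa$ on $G$ is definable, because its image under $\iota$ belongs to $H(\kappa)$. Using Lemma 2.1(b) as in Step 5 of Section 5, we obtain:

$(**)$ If $I\subseteq G$ has size $<\kappa$ and $(U_i)_{i\in I}$ are upsets of $G$, then $\{(i,g):i\in I,\ g\in U_i\}$ is definable.

Let $f:G\to G$ be monotone, with coordinates $f_A,f_B,f_J$. As in Lemma 2.3, regard $A_\bot$ as a subset of $G$. Apply Lemma 6.3(b) to each of the finitely many parts. This gives a set $S\subseteq A_\bot$ of size $<\kappa$ such that, for every $g$, the value $f_A(g)$ either belongs to $S$ or is the first coordinate of $g$.

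Apply $(**)$ to the two families of upsets
$$\{g:f_A(g)\ge s\}\quad\text{and}\quad\{g:f_A(g)>s\}\qquad(s\in S).$$
It follows that the relation "$s\in S$ and $f_A(g)=s$" is definable. When no $s$ satisfies it, $f_A(g)$ is the first coordinate of $g$. So $f_A$ is definable, and by symmetry so is $f_B$.

Finally, $f_J$ is determined by the five upsets $\{g:j\in f_J(g)\}$, which are definable by $(**)$. By Lemma 2.3, $f$ is definable. This proves the proposition and Theorem 4. ∎

## 7. Questions not settled here

1. Does ZFC prove that there is a $\mathrm D_\omega$ poset of size exactly $2^{\aleph_0}$?
2. Can a $\mathrm D_1$ poset have singular strong limit size?
3. Is there an infinite lattice in which every unary monotone map is a polynomial? This is the problem recalled in [GS1] and [G].
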